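\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\SCL}{\texttt{SCL}}
\newcommand{\fr}[1]{\textup{\texttt{#1}}}
\newcommand{\cl}[1]{\mathit{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fun}{\mathrm{fun}}
\newcommand{\same}{\mathrm{same}}
\newcommand{\ismax}{\mathrm{ismax}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\lt}{\mathrel{\triangleleft}}

\begin{document}

\title{SHACL Satisfiability and Containment:\\ The Decidability Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Decidability Boundary of SHACL}
\institute{}
\maketitle

\begin{abstract}
Pareti, Konstantinidis, Mogavero and Norman divided non-recursive SHACL into
fragments along eight features, and determined for some of these fragments
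whether satisfiability and containment are decidable. We complete the
classification. The two problems are undecidable exactly when sequence or
transitive paths are combined with equality, order or cardinality constraints.
In particular, they are decidable when all constraint features are allowed and
only those two kinds of path are excluded. To our knowledge, no fragment with
order constraints was known to be decidable. We also show that order constraints
alone make satisfiability non-elementary, and finite satisfiability undecidable.
\end{abstract}

\section{Introduction}

A SHACL document~\cite{SHACL} lists conditions that selected nodes of an RDF
graph have to meet. Two questions about documents can be asked without looking
at any data. Satisfiability asks whether some graph meets the conditions.
Containment asks whether the conditions of one document imply those of another.

Pareti, Konstantinidis, Mogavero and Norman~\cite{PKMN20} reduced both questions
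to a logic called \SCL, made of a base language and eight optional features.
Four features build paths: sequence (\fr S), zero-or-one (\fr Z), alternative
(\fr A) and transitive (\fr T). Four are constraints: disjointness (\fr D),
equality (\fr E), order (\fr O) and cardinality (\fr C). They proved \fr{SZATD}
and \fr{ZADEC} decidable, and \fr{SO}, \fr{SAC}, \fr{SEC}, \fr{SEO'} and
\fr{SZAE} undecidable, where \fr{O'} is the part of \fr O that SHACL offers as
\texttt{sh:lessThan} and \texttt{sh:lessThanOrEquals}. Neither that paper nor
its extension to recursion~\cite{PKM22} found a decidable fragment with \fr O or
\fr{O'}. Oudshoorn~\cite{Oud25} used description logics to refine the map
considerably, in particular for counting and for finite models. Containment of
recursive documents is studied further in~\cite{OOS26}.

Order constraints fall outside the logics used for the known positive results.
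They compare two neighbours of a node, so they need three variables, and the
results on two-variable logic with counting and a linear order~\cite{CW16} do
not apply. Description logics with concrete domains~\cite{BBDK25,DG26} have
similar comparisons. However, \fr O also provides nominals, inverse roles and
functionality at once, and adding inverse roles to nominals and counting is
left for future work in~\cite{BBDK25}.

Our main contribution is that \fr{ZADEOC} is decidable. We prove that each of
its satisfiable sentences has a model that becomes a forest once finitely many
elements are deleted. The overall plan is that of Rudolph and
Glimm~\cite{RG10} for query entailment with nominals, inverses and counting:
pass to limits to obtain such a model, and then run two semi-decision
procedures. What we add is a way of doing this that respects the order.

We then show that \fr{O'} alone has a non-elementary satisfiability problem and
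an undecidable finite satisfiability problem. Finally, we prove undecidability
for \fr{SO'}, \fr{TO'}, \fr{SE}, \fr{TE}, \fr{SC} and \fr{TC}. Each of the five
undecidable fragments of~\cite[Thm.~10]{PKMN20} properly extends one of these
six. The four cases without order are included to make the classification
self-contained, and we claim no priority for them: see~\cite{Oud25} and the
results on role-value maps~\cite{SS89} and on counting over
composed~\cite{BS99,Gra03} or transitive~\cite{KSZ07} roles. Altogether, the
unrestricted problems are settled for all $256$ combinations of features.

\section{Background and Problem Definition}\label{sec:back}

We recall \SCL\ from~\cite{PKMN20}, writing its one-variable formulas $\psi$ and
its paths $\pi$ without variables.

\begin{definition}
Let $c$ range over constants, $s$ over shape names, $F$ over unary filter names,
$R$ over binary relation names, and $\sigma$ over $<,\le,>,\ge$. The sentences
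$\varphi$ of \SCL\ are given by the following grammar, in which optional
constructs are marked with their feature.
\begin{align*}
\varphi :={}& \top \mid \psi(c) \mid \forall x.\,\mathtt{isA}(x,c)\to\psi(x)
   \mid \forall x,y.\,R^{\pm}(x,y)\to\psi(x) \mid{}\\
 & \forall x.\,\mathtt{hasShape}(x,s)\leftrightarrow\psi(x)
   \mid \varphi\wedge\varphi\\
\psi :={}& \top \mid \{c\} \mid F \mid \mathtt{hasShape}(\cdot,s) \mid \neg\psi
   \mid \psi\wedge\psi \mid \exists\pi.\psi \mid{}\\
 & [\pi\perp R]\ (\fr D) \mid [\pi=R]\ (\fr E) \mid
   [\pi\mathrel{\sigma}R]\ (\fr O) \mid \exists^{\ge n}\pi.\psi\ (\fr C)\\
\pi :={}& R \mid R^- \mid \pi/\pi\ (\fr S) \mid \pi?\ (\fr Z) \mid
   \pi\cup\pi\ (\fr A) \mid \pi^*\ (\fr T)
\end{align*}
The feature \fr{O'} is \fr O with $\sigma$ limited to $<$ and $\le$. A
\emph{fragment} is the base language together with a set of features.
\end{definition}

The path operators denote inverse, composition, reflexive closure, union and
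reflexive-transitive closure (\texttt{sh:zeroOrMorePath}). Let $\pi(x)$ be the
set of $\pi$-successors of $x$. At an element $x$, the formula $\{c\}$ says
$x=c$, and $\exists\pi.\psi$ and $\exists^{\ge n}\pi.\psi$ count the members of
$\pi(x)$ that satisfy $\psi$. The formulas $[\pi\perp R]$ and $[\pi=R]$ say that
$\pi(x)$ and $R(x)$ are disjoint and equal, respectively. The formula
$[\pi\mathrel\sigma R]$ says that $y\mathrel\sigma z$ for all $y\in\pi(x)$ and
$z\in R(x)$.

We use the other Boolean connectives and $\forall\pi.\psi$ as abbreviations. A
\emph{class} is a set $\{x : \mathtt{isA}(x,c)\}$. The base language can test
membership in a class, and can impose a formula on all its members. As observed
in~\cite{PKMN20}, the \fr{O'} formula $\fun(R):=[R\le R]$ implies that there is
at most one $R$-successor.

As in~\cite[Sec.~4]{PKMN20}, filters are uninterpreted, and the order is a
disjoint union of linear orders, one for each comparison type. Precisely, a
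structure has a fixed number $r\ge1$ of disjoint subsets, called \emph{sorts},
each linearly ordered. A comparison is false unless both elements lie in the
same sort. Distinct constants denote distinct elements. Ordered elements may
have outgoing edges, as in generalized RDF; like those of~\cite{PKMN20}, our
lower bounds with order use this. We study the following problems.

\begin{description}
\item[Satisfiability.] Given $\varphi$, does some structure satisfy it?
\item[Containment.] Given $\varphi_1$ and $\varphi_2$, is every model of
  $\varphi_1$ a model of $\varphi_2$?
\end{description}

Their \emph{finite} versions consider finite structures only. A sentence is
unsatisfiable iff it is contained in $(\neg\top)(c)$, so it suffices to prove
lower bounds for satisfiability. By~\cite[Thms.~1 and~2]{PKMN20}, the problems
for SHACL documents reduce to those for \SCL\ on \emph{canonical} models, whose
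domain is the set of RDF terms with its built-in orders and filters. We return
to these in Corollaries~\ref{cor:canon} and~\ref{cor:int}.

\section{A First Order Language for Local Comparisons}\label{sec:local}

In this section we translate \fr{ZADEOC} into a simpler language, and show that
this language has forest-like models. Its signatures consist of finitely many
unary and binary relation names and a further symbol $\prec$, always interpreted
as a strict linear order of the whole domain. Two distinct elements are
\emph{neighbours} if a binary relation other than $\prec$ holds between them in
some direction. A formula $\gamma(x,y)$ is \emph{local} if it is
quantifier-free, does not mention $\prec$, and can only hold when $x$ and $y$
are equal or neighbours.

\begin{definition}
A \emph{normal sentence} is a conjunction of sentences of the forms
\begin{align*}
&\exists^{\bowtie n}x.\,\alpha(x), \tag{G}\\
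&\forall x.\,\alpha(x)\to\exists^{\bowtie n}y.\,\gamma(x,y), \tag{L}\\
&\forall x,y,z.\,\gamma(x,y)\wedge\gamma'(x,z)\to y\prec z, \tag{O}
\end{align*}
where ${\bowtie}\in\{\le,\ge\}$, $\alpha$ is quantifier-free without $\prec$,
and $\gamma,\gamma'$ are local.
\end{definition}

\subsection{Translation from \SCL}

\begin{lemma}\label{lem:nf}
From a Boolean combination $\Phi$ of \fr{ZADEOC} sentences one can compute
finitely many normal sentences such that $\Phi$ is satisfiable iff one of them
is.
\end{lemma}
\begin{proof}
Replace the constants by disjoint unary predicates with exactly one element
each. Read each $\mathtt{hasShape}(\cdot,s)$ as a unary predicate, and name the
sorts by disjoint unary predicates $S_1,\dots,S_r$. These side conditions have
form (G). The orders of the sorts always extend to a single linear order
$\prec$, and every linear order restricts to orders of the sorts.

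Without \fr S and \fr T, a path is a disjunction of atoms $R(x,y)$, $R(y,x)$ and
$x=y$, so it is local. After possibly swapping its sides, an order constraint
has the form $[\gamma<\gamma']$ or $[\gamma\le\gamma']$ with $\gamma,\gamma'$
local. We replace it by the conjunction of $[\gamma\prec\gamma']$, respectively
$[\gamma\preceq\gamma']$, with
\[
(\neg\exists y.\,\gamma)\ \vee\ (\neg\exists y.\,\gamma')\ \vee\
\bigvee_{h\le r}\neg\exists y.\,(\gamma\vee\gamma')\wedge\neg S_h(y),
\]
which says that every pair to be compared lies within one sort.

Every \SCL\ sentence can be written as $\forall x.\chi(x)$ for a formula $\chi$
of the same fragment. Putting $\Phi$ in disjunctive normal form, we only have to
treat a conjunction of sentences $\forall x.\chi$ and $\exists x.\chi$.
Introduce a unary predicate $A_\chi$ for each one-variable subformula $\chi$.
The conjuncts then take form (G). It remains to say that $A_\chi$ is equivalent
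to $\chi$, with the immediate subformulas of $\chi$ replaced by their
predicates.

For atoms and Boolean connectives this has form (G). Existential formulas and
the \fr D, \fr E and \fr C constructs are of the form
$\exists^{\ge n}y.\gamma$ with $\gamma$ local, or are negations of such
formulas. For \fr E, take as $\gamma$ the symmetric difference of the two sides.
Each of these needs two conjuncts (L), unless $n=0$, which is trivial.

For $\chi=[\gamma\prec\gamma']$, the implication from $A_\chi$ to $\chi$ is (O)
for the pair $A_\chi(x)\wedge\gamma$ and $\gamma'$. For the converse we select a
counterexample by fresh binary relations $B$ and $B'$:
\begin{gather*}
\forall x.\,\neg A_\chi(x)\to\exists y.\,B(x,y)\wedge\gamma(x,y),\qquad
\forall x.\,\neg A_\chi(x)\to\exists y.\,B'(x,y)\wedge\gamma'(x,y),\\
\forall x,y,z.\,B'(x,y)\wedge B(x,z)\to y\preceq z.
\end{gather*}
The case $[\gamma\preceq\gamma']$ is the same with $\prec$ and $\preceq$
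exchanged. Finally, (O) with $\preceq$ in place of $\prec$ is equivalent to the
conjunction of $\forall x\,\exists^{\le1}y.\,\gamma\wedge\gamma'$ with (O) for
the two pairs $(\gamma\wedge\neg\gamma',\gamma')$ and
$(\gamma,\gamma'\wedge\neg\gamma)$. \qed
\end{proof}

\subsection{Limit Edges}

We would like to keep a finite part of a model and unravel the rest into trees.
The difficulty is that some elements cannot be copied, and the position of a new
element in the order dictates which old elements it may be attached to. Keeping
one element may thus oblige us to keep another, and so on. We stop this process
by a compactness argument. It works because an edge of a tree passes on only two
positions in the order, those of its endpoints.

Fix a normal sentence $\Psi$ and a countable model $M$ of it.

\paragraph{Witnesses and thresholds.}
For each $a\in M$ and each conjunct (L) with a lower bound $n$ whose premise
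holds at $a$, choose $n$ witnesses. Let $W(a)$ be the set of chosen elements
other than $a$. It consists of neighbours of $a$, and its size is bounded
independently of $a$.

Let $(\gamma_h,\gamma'_h)$ be the pair of formulas in the $h$-th conjunct (O).
All $\gamma_h$-successors of $a$ precede all its $\gamma'_h$-successors. Insert
into the order a new point $t_h(a)$, a \emph{threshold} of $a$, above the former
and below the latter. Doing this successively for all $a$ and $h$ gives a
countable linear order, which embeds in $\Q$. So we assume that the elements of
$M$ and their thresholds are rationals, with the usual order.

\paragraph{Labels and patterns.}
For neighbours $a,b$, the \emph{label} $\lambda(a,b)$ is the set of literals in
$x,y$ true of $(a,b)$. It records the atomic types of $a$ and $b$, the relations
between them, and which of them is smaller. We write $\lambda^-$ for $\lambda$
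with $x$ and $y$ exchanged. If $b$ is a neighbour of $a$ and $b_1<\dots<b_k$
lists $W(a)\cup\{b\}$, we call $(\lambda(a,b_1),\dots,\lambda(a,b_k))$ a
\emph{pattern}. The set $\Lambda$ of labels and the set of patterns are finite.

\paragraph{Two extensions of $\Q$.}
A \emph{cut} is any downward closed subset of $\Q$, including $\emptyset$ and
$\Q$. Let $K$ be the disjoint union of $\Q$ and the set of cuts. Order the cuts
by inclusion, and put a rational $q$ below a cut $e$ if $q\in e$, and above it
otherwise. Give $K$ the topology generated by the sets $\{e:e<q\}$, $\{q\}$ and
$\{e:e>q\}$ for $q\in\Q$. Write $e\lt e'$ if either $e<e'$, or $e=e'$ is a cut.
We use three facts.
\begin{itemize}
\item $K$ is compact and metrizable. Indeed, recording how a point compares with
  each rational identifies $K$ with a closed subset of $\{<,=,>\}^{\Q}$.
\item Rationals are isolated. The open intervals with endpoints in
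  $\Q\cup\{\pm\infty\}$ give a neighbourhood base at each cut.
\item The relations $\le$ and $\lt$ are closed in $K^2$, since $e>e'$ is
  witnessed by a rational $q$ with $e\ge q>e'$ or $e>q\ge e'$, and the pairs
  $(q,q)$ are isolated. In particular, a nonempty closed subset of $K$ has a
  least and a greatest point.
\end{itemize}
Let $L\supseteq\Q$ be the linear order obtained from $K$ by replacing each cut
by a copy of $\Q$. It is dense and has no endpoints. We write $u\mapsto\bar u$
for the projection of $L$ onto $K$.

\medskip
For $\lambda\in\Lambda$, let $E_\lambda$ be the closure in $K^2$ of the set of
pairs of neighbours with label $\lambda$. A \emph{limit edge} is a triple
$(\lambda,c,d)$ such that $(c,d)\in E_\lambda$ and $d$ is a cut. The limit edges
form a compact subset of $\Lambda\times K^2$.

A \emph{limit star} at a cut $d$ consists of a pattern
$(\lambda_1,\dots,\lambda_k)$ and points $e_1\lt\dots\lt e_k$ with
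$(d,e_i)\in E_{\lambda_i}$ for all $i$. Since $\lt$ is closed, we have
$e_i\lt d$ if $\lambda_i$ contains $y\prec x$, and $d\lt e_i$ otherwise. So
inserting $d$ among the $e_i$, at the place that the pattern prescribes, again
gives a $\lt$-chain.

The next lemma says that, at a given cut, finitely many points suffice to
continue every incoming edge.

\begin{lemma}\label{lem:choice}
For each cut $d$ there is a finite set $\Gamma(d)\subseteq K$ with the following
property. For every limit edge $(\lambda,c,d)$ there are a limit star at $d$ and
an index $j$ such that $\lambda_j=\lambda^-$, $e_j=c$, and $e_i\in\Gamma(d)$ for
all $i\ne j$.
\end{lemma}
\begin{proof}
Consider a pattern $(\lambda_1,\dots,\lambda_k)$ and an index $j$. The tuples
$e_1\lt\dots\lt e_{j-1}$ with $(d,e_i)\in E_{\lambda_i}$ form a compact set. If
$j>1$ and this set is nonempty, fix a member whose last point is least.
Symmetrically, if $j<k$, fix among the tuples $e_{j+1}\lt\dots\lt e_k$ with
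$(d,e_i)\in E_{\lambda_i}$, if there are any, one whose first point is greatest.
Let $\Gamma(d)$ collect the points of the fixed tuples, over all patterns and
indices.

Given $(\lambda,c,d)$, take pairs $(b_n,a_n)$ with label $\lambda$ that converge
to $(c,d)$, and list each $W(a_n)\cup\{b_n\}$ in increasing order. Along a
subsequence, the pattern and the index $j$ of $b_n$ are constant and the lists
converge. The limit is a limit star at $d$ with $\lambda_j=\lambda^-$ and
$e_j=c$. Replace its parts before and after $j$ by the fixed tuples. This does
not increase $e_{j-1}$ or decrease $e_{j+1}$, so the result is still a limit
star. \qed
\end{proof}

\subsection{Almost-Forest Models}

The elements of the new model will carry values in $L$. A \emph{link} is a
triple $(\lambda,u,v)\in\Lambda\times L^2$ in which $u$ and $v$ are distinct and
ordered as $\lambda$ prescribes. Its \emph{shadow} is $(\lambda,\bar u,\bar v)$.
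We say that the link
\begin{itemize}
\item is \emph{exact} if its shadow is a limit edge;
\item is \emph{anchored in} a set $A\subseteq M$ if $v\in A$ and there are
  infinitely many $b\in M$ with $\lambda(b,v)=\lambda$ that compare with each
  threshold of $v$ as $u$ does;
\item \emph{expands into} the links $(\lambda_i,v,w_i)$, $i\ne j$, if
  $(\lambda_1,\dots,\lambda_k)$ is a pattern, $w_1<\dots<w_k$ in $L$,
  $\lambda_j=\lambda^-$ and $w_j=u$.
\end{itemize}
An expansion describes the other neighbours of an element of value $v$ whose
parent has value $u$. An anchored link describes an edge that can be added to an
element of $M$ without harm.

\begin{lemma}\label{lem:local}
For each limit edge $p$ there are an open set $U_p\ni p$ in $\Lambda\times K^2$,
a finite set $A_p\subseteq M$ and a set $\G_p$ of links such that:
\begin{enumerate}
\item every link with shadow in $U_p$ belongs to $\G_p$;
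\item the label of every link in $\G_p$ is the label of a limit edge;
\item every link in $\G_p$ expands into links each of which is in $\G_p$, exact,
  or anchored in $A_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p=(\lambda,c,d)$. With $\Gamma(q)=\emptyset$ for rational $q$, define the
finite sets
\[
B_0=\{c,d\},\qquad B_1=B_0\cup\bigcup_{e\in B_0}\Gamma(e),\qquad
B_2=B_1\cup\bigcup_{e\in B_1}\Gamma(e),
\]
and let $A_p=B_2\cap M$. For each cut $e\in B_0$ choose an open interval
$N_e\ni e$, with endpoints in $\Q\cup\{\pm\infty\}$, that contains no other
point of $B_2$ and no threshold of an element of $A_p$. If $B_0$ has two cuts,
choose disjoint intervals. For all other $e\in B_2$ let $N_e=\{e\}$.

Let $I_e\subseteq L$ be the preimage of $N_e$. The sets $I_e$, $e\in B_2$, are
disjoint, convex, and ordered like their indices. If $e$ is rational then
$I_e=\{e\}$. If $e$ is a cut then $I_e$ is dense and has no endpoints.

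Put $U_p=\{\lambda\}\times N_c\times N_d$, which is open. Let $\G_p$ consist of
the links $(\mu,u,v)$ for which there is a limit edge $(\mu,e,f)$ with
\[
e,f\in B_1,\qquad \{e,f\}\cap B_0\neq\emptyset,\qquad u\in I_e,\qquad v\in I_f.
\]
Items 1 and 2 are immediate.

For item 3, take such a link and apply Lemma~\ref{lem:choice} to $(\mu,e,f)$. We
get a limit star at $f$, with pattern $(\mu_1,\dots,\mu_k)$ and points
$e_1,\dots,e_k$, such that $\mu_j=\mu^-$, $e_j=e$, and
$e_i\in\Gamma(f)\subseteq B_2$ for $i\neq j$. Insert $f$ into this chain at its
prescribed place. Only cuts can be repeated in the chain, and $u,v$ are in the
order prescribed by $\mu$. By the properties of the sets $I_{e_i}$ and $I_f$, we
can therefore choose $w_i\in I_{e_i}$, with $w_j=u$, so that $w_1,\dots,w_k$
with $v$ inserted at that place is strictly increasing. This is an expansion.
Consider one of its links $(\mu_i,v,w_i)$, $i\neq j$.
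\begin{itemize}
\item Suppose that $e_i$ is rational, so that $w_i=e_i$. As $e_i$ is isolated
  and $(f,e_i)\in E_{\mu_i}$, we have $e_i\in M$, and $f$ is the limit of
  elements $b_n$ with $\lambda(b_n,e_i)=\mu_i$. Thus $e_i\in A_p$. Since $f$ is
  a cut, there are infinitely many distinct $b_n$, and for large $n$ they
  compare with the thresholds of $e_i$ as $f$ does. So does $v$, because $N_f$
  is convex and contains none of these thresholds. The link is anchored in
  $A_p$.
\item Suppose that $e_i$ is a cut, and that $f\in B_0$ or $e_i\in B_0$. In both
  cases $e_i\in B_1$. The limit edge $(\mu_i,f,e_i)$ shows that the link is in
  $\G_p$.
\item Suppose that $e_i$ is a cut and $f,e_i\notin B_0$. Then $N_f$ and
  $N_{e_i}$ are singletons, so the shadow of the link is the limit edge
  $(\mu_i,f,e_i)$. The link is exact. \qed
\end{itemize}
\end{proof}

We can now assemble these local solutions. Call a structure an
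\emph{almost-forest} if its neighbour graph becomes a forest after finitely many
elements are deleted. Recall that $\prec$ does not contribute to this graph.

\begin{theorem}\label{thm:forest}
Every satisfiable normal sentence has a countable model that is an
almost-forest.
\end{theorem}
\begin{proof}
By the L\"owenheim--Skolem theorem, we may take $\Psi$ and $M$ as above.
Finitely many of the sets $U_p$ cover the limit edges. Let $U$, $A_0$ and $\G$
be the unions of the corresponding sets $U_p$, $A_p$ and $\G_p$. Every exact
link is in $\G$. Hence every link of $\G$ expands into links that are in $\G$ or
anchored in $A_0$.

Call $b\in M$ \emph{exceptional} if $(\lambda(a,b),a,b)\notin U$ for some
neighbour $a$. There are only finitely many exceptional elements. Otherwise,
some sequence of such triples with pairwise distinct last entries would
converge. As rationals are isolated, its limit would be a limit edge, and it
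would lie outside the open set $U$.

Choose a finite nonempty $A\subseteq M$ that contains $A_0$, the exceptional
elements, and $n$ witnesses for each conjunct (G) with a lower bound $n$.

\paragraph{Construction.}
Start from the substructure of $M$ on $A$, without $\prec$, and set $\val(a)=a$
for $a\in A$. We add \emph{new} elements. Each new element $x$ has a value
$\val(x)\in L$ and a parent $x'$, and comes with a link
$(\lambda,\val(x'),\val(x))\in\G$. Whenever we join two elements by a label, we
make true the atoms of the label that do not involve $\prec$. A parent is joined
to its child by the label of the child's link.

First, for each $a\in A$ and $b\in W(a)\setminus A$, give $a$ a new child with
link $(\lambda(a,b),a,b)$. This link is in $\G$, since $b$ is not exceptional.
Then, for each new element $x$, choose an expansion of its link as above, and
treat each link $(\lambda_i,\val(x),w_i)$ of the expansion as follows. If it is
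in $\G$, give $x$ a new child with this link. Otherwise it is anchored in $A_0$,
and we join $x$ to the element $w_i\in A$ by $\lambda_i$.

The $w_i$ are distinct, and one of them is the value of the parent, so no pair
is joined twice. All labels at an element agree on its atomic type. We thus
obtain a well-defined countable structure $M'$, and deleting $A$ from it leaves
a forest. Let $\prec$ be any linear order of $M'$ such that $\val(y)<\val(z)$
implies $y\prec z$. We check that $M'\models\Psi$.

\paragraph{Conjuncts (G).}
Lower bounds are witnessed in $A$. By item 2 of Lemma~\ref{lem:local}, the
atomic type of a new element is realized infinitely often in $M$. So no new
element is counted by an upper bound.

\paragraph{Conjuncts (L) and (O) at a new element $x$.}
The pattern used at $x$ comes from some $a\in M$ and some set $W(a)\cup\{b\}$.
There is a bijection from $x$ and its neighbours onto
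$\{a\}\cup W(a)\cup\{b\}$ that sends $x$ to $a$, preserves all local formulas
with first argument $x$, and turns the order of values into the order of $M$.
Lower bounds hold at $x$ because the image includes $a$ and $W(a)$. Upper bounds
and the conjuncts (O) hold at $x$ because they hold at $a$.

\paragraph{Conjuncts (L) and (O) at an element $a\in A$.}
The neighbours of $a$ in $A$ and the children of $a$ are mapped by $\val$
injectively to neighbours of $a$ in $M$. This map preserves local formulas with
first argument $a$, and its image includes $W(a)$. So the lower bounds hold.
Every other neighbour $x$ was joined to $a$ by an anchored link, whose label
occurs infinitely often at $a$ in $M$. Hence $x$ is not counted by any upper
bound that applies to $a$, and the upper bounds hold too.

Finally, $\gamma_h(a,y)$ implies $\val(y)<t_h(a)$ in $M'$. For $y=a$ and for
neighbours of the first kind, this follows from the choice of $t_h(a)$. For the
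others it follows from the definition of an anchored link. Likewise,
$\gamma'_h(a,z)$ implies $t_h(a)<\val(z)$. So the conjuncts (O) hold at
$a$. \qed
\end{proof}

\section{\SCL\ Satisfiability}\label{sec:sat}

\begin{table}[t]
\centering
\caption{Unrestricted satisfiability and containment. The features \fr Z, \fr A
and \fr D do not affect decidability. The finite problems are undecidable in all
three cells that refer to theorems of this paper.}\label{tab:map}
\begin{tabular}{|l|l|l|}
\hline
Constraints & Neither \fr S nor \fr T & \fr S or \fr T\\ \hline
None of \fr E, \fr C, \fr O & decidable~\cite{PKMN20} &
  decidable~\cite{PKMN20}\\ \hline
\fr E or \fr C, but not \fr O & decidable~\cite{PKMN20} &
  undecidable (Thm.~\ref{thm:und})\\ \hline
\fr O & decidable, non-elementary (Thms.~\ref{thm:dec}, \ref{thm:tower}) &
  undecidable (Thm.~\ref{thm:und})\\ \hline
\end{tabular}
\end{table}

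This section proves the following classification, shown in Table~\ref{tab:map}.

\begin{theorem}\label{thm:main}
Satisfiability and containment are each decidable for a fragment of \SCL\ iff
the fragment is included in \fr{SZATD} or in \fr{ZADEOC}. Their finite versions
are undecidable for every fragment included in neither \fr{SZATD} nor
\fr{ZADEC}. Both statements remain true with \fr{O'} in place of \fr O.
\end{theorem}
\begin{proof}
The unrestricted problems are decidable for \fr{SZATD}
by~\cite[Thm.~8 and Sec.~3.2]{PKMN20}, and for \fr{ZADEOC} by
Theorem~\ref{thm:dec}. A fragment included in neither has one of \fr E, \fr O,
\fr C and one of \fr S, \fr T, so Theorem~\ref{thm:und} applies to it. The
remaining fragments of the second statement contain \fr O, and
Theorem~\ref{thm:fin} applies to them. \qed
\end{proof}

We begin with the positive result.

\begin{theorem}\label{thm:dec}
Satisfiability is decidable for Boolean combinations of \fr{ZADEOC} sentences.
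In particular, satisfiability and containment are decidable for \fr{ZADEOC}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nf}, it suffices to consider a normal sentence $\Psi$.
Together with the axioms of linear order it is first-order, so its
unsatisfiability is semi-decidable. We show that its satisfiability is
semi-decidable too.

Let $\Psi^\circ$ be $\Psi$ with the conjuncts (O) replaced by the statement that
the relation
\[
\Big\{(y,z) : \bigvee_h\exists x.\,\gamma_h(x,y)\wedge\gamma'_h(x,z)\Big\}
\]
has an irreflexive transitive closure. This is a sentence of monadic
second-order logic (MSO) without $\prec$. Since every strict partial order
extends to a linear one, a structure satisfies $\Psi^\circ$ iff some order turns
it into a model of $\Psi$.

Fix $m$, and consider the countable structures that become forests when $m$
elements are deleted. They can be coded in the tree $\N^*$ by $m$ nodes and
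finitely many sets of nodes. The $m$ nodes stand for the deleted elements. The
sets give the domain and the unary relations. For each binary relation, they
also give the loops, the edges to and from the parent, and the edges to and from
each of the $m$ nodes. Conversely, every such code describes a structure of this
kind. So the existence of such a model of $\Psi^\circ$ is an MSO statement about
the tree $\N^*$, computable from $\Psi$ and $m$. The MSO theory of this tree is
decidable~\cite{Rab69}. We test $m=0,1,2,\dots$ in turn. By
Theorem~\ref{thm:forest}, some test succeeds iff $\Psi$ is satisfiable. \qed
\end{proof}

The result carries over to fixed orders on terms. Call a countable domain of
terms \emph{tame} if sorts and comparisons are computable, infinitely many terms
are in no sort, and the following holds for the open intervals of each sort
whose endpoints are terms or $\pm\infty$. One can decide whether such an
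interval is finite and, if so, list it; and every infinite one contains a copy
of $\Q$. Booleans, decimals and lexicographically ordered strings are sorts of
this kind. The proof of the next statement is in the appendix.

\begin{corollary}\label{cor:canon}
Over a tame domain of terms, satisfiability and containment are decidable for
non-recursive SHACL documents whose translations are in \fr{ZADEOC} and use no
unary filters.
\end{corollary}

We turn to lower bounds. An order constraint only compares neighbours of a
single element, so it cannot say directly that a function is monotone. On finite
sets it can do so indirectly. Let $X$ and $Y$ be sets, each defined as the
members of a class that satisfy a base formula. For a constant $b$ and relation
names $F,G$, let $\mathrm{zip}(X,Y,b,F,G)$ be the \fr{O'} sentence stating that
$b\in X$ and that
\begin{align*}
\text{all members of $X$ satisfy}\quad
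 &\fun(F)\wedge\exists F.Y\wedge[G^-<F]\wedge(\{b\}\vee\exists G^-.Y),\\
\text{all members of $Y$ satisfy}\quad
 &\fun(G)\wedge\forall G.X\wedge[F^-<G]\wedge\exists F^-.X.
\end{align*}

\begin{lemma}\label{lem:zip}
If $\mathrm{zip}(X,Y,b,F,G)$ holds and $X$ is finite, then for some $n$ we have
$X=\{x_1<\dots<x_n\}$ and $Y=\{y_1<\dots<y_n\}$, where $x_1=b$,
$F(x_i)=\{y_i\}$ for $i\le n$, $G(y_i)=\{x_{i+1}\}$ for $i<n$, and
$G(y_n)=\emptyset$. Conversely, if $X,Y,F,G$ have this form and $F,G$ contain no
other pairs, then the sentence holds.
\end{lemma}
\begin{proof}
Put $x_1=b$. Let $y_i$ be the unique $F$-successor of $x_i$, and let $x_{i+1}$
be the unique $G$-successor of $y_i$, as long as there is one. The comparison at
$y_i$ gives $x_i<x_{i+1}$, and the one at $x_{i+1}$ gives $y_i<y_{i+1}$. As $X$
is finite, the sequence ends at some $y_n$.

Suppose that some member of $X$ is not among the $x_i$, and let $x$ be a minimal
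one. Then $x\ne b$, so $x$ has a $G$-predecessor $y\in Y$, which has an
$F$-predecessor $x'\in X$. The comparison at $y$ gives $x'<x$. Hence $x'=x_i$
for some $i$, and then $y=y_i$ and $x=x_{i+1}$, a contradiction. Every member of
$Y$ has an $F$-predecessor in $X$, so it is among the $y_i$. The converse is
immediate. \qed
\end{proof}

A \emph{tiling system} is a finite set of tiles with horizontal and vertical
matching relations. It is \emph{framed} if it also specifies which tiles may
occur along each of the four sides of a rectangle. A \emph{solution} of a framed
system is a tiling, respecting all this, of a finite rectangle with at least two
rows. We use the standard encoding of computations by rows of tiles
(see~\cite{vEB97}). For each deterministic Turing machine, it maps an input $w$
in polynomial time to a framed system that has a solution iff $w$ is accepted.
If $w$ is accepted in $t$ steps, there is a solution of size polynomial in
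$t+|w|$.

\begin{lemma}\label{lem:rect}
From a framed system one can compute in polynomial time an \fr{O'} sentence
$\rho$, with a class $\cl{Cell}$, such that the following hold. If $\rho$ has a
model in which $\cl{Cell}$ is finite, the system has a solution. If there is a
solution with $N$ positions, any chain of $N$ elements can be made the class
$\cl{Cell}$ of a model of $\rho$ whose only other elements are class names.
\end{lemma}
\begin{proof}
We use a constant $b$, further classes $\cl{Bot}$, $\cl{Top}$ and $\cl{Right}$,
and one class for each tile. The sentence $\rho$ is the conjunction of the
following.
\begin{enumerate}
\item $\mathrm{zip}(\cl{Cell},\cl{Cell},b,I,H)$.
\item $b$ is in $\cl{Bot}$, and all cells satisfy
  $\neg\cl{Bot}\to\forall H.\neg\cl{Bot}$ and
  $\cl{Top}\to\forall H.\cl{Top}$.
\item $\mathrm{zip}(\cl{Cell}\wedge\neg\cl{Top},\
  \cl{Cell}\wedge\neg\cl{Bot},\ b,V,G)$.
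\item Cells in $\cl{Bot}$ satisfy
  $\cl{Right}\leftrightarrow\exists H.\neg\cl{Bot}$. Cells outside $\cl{Top}$
  satisfy $\cl{Right}\leftrightarrow\exists V.\cl{Right}$. A cell without
  $H$-successor is in $\cl{Right}$.
\item Each cell has exactly one tile. Outside $\cl{Right}$ it matches the tile
  of the $H$-successor, and outside $\cl{Top}$ that of the $V$-successor. Cells
  in $\cl{Bot}$, $\cl{Top}$ and $\cl{Right}$ have tiles allowed on those sides.
  The cell $b$ and the $H$-successors of cells in $\cl{Right}$ have tiles
  allowed on the left side.
\end{enumerate}
Suppose that $\cl{Cell}$ is finite in a model. By item 1 and
Lemma~\ref{lem:zip}, the cells form a chain $x_1<\dots<x_N$ with $x_1=b$. The
two enumerations in that lemma coincide, so $H$ is the successor function of the
chain. By item 2, the cells in $\cl{Bot}$ form a nonempty initial segment, and
those in $\cl{Top}$ a final segment. By item 3, these segments have the same
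length $n<N$, and $V(x_i)=\{x_{i+n}\}$ for $i\le N-n$. By item 4, $x_i$ is in
$\cl{Right}$ iff $n$ divides $i$, and $n$ divides $N$. So the chain lists a
rectangle of width $n$ row by row, and item 5 makes its tiles a solution.

Conversely, list a solution row by row along the given chain, with $b$ its least
element. Interpret the classes accordingly, and $I,H,V,G$ as in
Lemma~\ref{lem:zip}. \qed
\end{proof}

\begin{theorem}\label{thm:fin}
Finite satisfiability is undecidable for \fr{O'}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rect}, $\rho$ has a finite model iff the framed system has a
solution. Apply this to a machine with an undecidable language. \qed
\end{proof}

The same lemma shows that Corollary~\ref{cor:canon} cannot be extended to a
filter that recognizes the integers.

\begin{corollary}\label{cor:int}
Suppose that a filter $\cl{Int}$ is interpreted as a subset of a sort with the
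order type of $\Z$. Then unrestricted satisfiability is undecidable for \fr{O'}.
\end{corollary}
\begin{proof}
Let $b$ denote an integer. Add to $\rho$ that all cells satisfy
$\cl{Int}\wedge\exists J^-.\{c\}$, and that $c$ satisfies
$\exists J_1.\cl{Cell}\wedge\exists J_2.\cl{Cell}\wedge[J_1\le J]\wedge
[J\le J_2]$, where $c,J,J_1,J_2$ are fresh. The cells are then integers lying
between two integers, so there are finitely many. Conversely, any nonempty
finite set of integers can meet the added conditions. \qed
\end{proof}

Without filters, \fr{O'} can still force a class to be finite while allowing it
to be very large. Binary trees of bounded depth are a familiar way of obtaining
large finite sets in two-variable logic with counting (see~\cite{GOR97}). With
the order, the size of one tree can bound the depth of the next. Let $\tow(0)=1$
and $\tow(k+1)=2^{\tow(k)}$.

\begin{theorem}\label{thm:tower}
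Every language decidable in elementary time reduces in polynomial time to
satisfiability for \fr{O'}. Hence this problem is not elementary.
\end{theorem}
\begin{proof}
For $k\ge1$ we define a sentence $\beta_k$ with classes $X_0,\dots,X_k$. It says
that all members of $X_0$ satisfy $\{c\}\vee\{c'\}$ and that, for $1\le h\le k$,
all members of $X_h$ satisfy
\begin{gather*}
\exists P_h.X_{h-1}\ \wedge\
(\{r_h\}\vee\exists F_h^-.X_h\vee\exists G_h^-.X_h)\ \wedge\\
\bigwedge_{R\in\{F_h,G_h\}}\big(\fun(R)\wedge[R^-<P_h]\wedge[P_h<R]\big).
\end{gather*}

We claim that every $X_h$ is finite in every model. This is clear for $X_0$. Let
$|X_{h-1}|=n$, and let $z_0,z_1,\dots$ be members of $X_h$ such that each
$z_{i+1}$ is an $F_h$- or $G_h$-predecessor of $z_i$. Choose
$p_i\in P_h(z_i)\cap X_{h-1}$. The comparisons at $z_{i+2}$ and $z_i$ give
$p_{i+2}<z_{i+1}<p_i$. So the sequence has at most $2n$ terms. It can always be
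continued unless it ends at $r_h$. Thus every member of $X_h$ is reached from
$r_h$, within $X_h$, in fewer than $2n$ steps along two functional relations.
This proves the claim.

Next we build a model with $|X_k|>\tow(k)$, putting all the $X_h$ in one sort.
Start with $X_0=\{c<c'\}$. Given $X_{h-1}=\{p_1<\dots<p_n\}$, let $X_h$ be a
complete binary tree of fresh elements, with root $r_h$, child relations $F_h$
and $G_h$, and levels $1,\dots,n$. Give the nodes of level $i$ the
$P_h$-successor $p_i$, and insert them in the order immediately above $p_i$.
Then level $i-1$ lies below $p_i$ and level $i+1$ above it, as required. Since
$|X_h|=2^n-1$, induction gives $|X_h|>\tow(h)$.

Now fix a machine with an elementary time bound. There is a constant $k_0\geq 1$
such that the framed system of every accepted $w$ has a solution with at most
$\tow(k)$ positions, where $k=|w|+k_0$. Take the conjunction of $\beta_k$, of
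the sentence $\rho$ of Lemma~\ref{lem:rect} written with fresh names, and of the
statement that all cells are in $X_k$. In any model $\cl{Cell}$ is finite, so
$w$ is accepted. If $w$ is accepted, we obtain a model by choosing the cells
among the non-root nodes of $X_k$ above. The last assertion follows from the
time hierarchy theorem. \qed
\end{proof}

It remains to treat the fragments with \fr S or \fr T. As in~\cite{PKMN20}, we
use one tiling sentence and close the squares of the grid differently in each
fragment. We rely on the following theorem of Gurevich and
Koryakov~\cite{GK72,BGG97}: no decidable set contains all tiling systems that
tile some torus and none of those that fail to tile $\N\times\N$.

\begin{theorem}\label{thm:und}
Satisfiability and finite satisfiability are undecidable for each of \fr{SO'},
\fr{TO'}, \fr{SE}, \fr{TE}, \fr{SC} and \fr{TC}.
\end{theorem}
\begin{proof}
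Given a tiling system, take a class for each tile and a class $C_\kappa$ for
each \emph{colour} $\kappa\in\Z_4\times\Z_4$. Call the coloured elements
\emph{points}. The following can be said in the base language. Some constant is
a point. Each point has exactly one colour $\kappa$ and exactly one tile, and
has successors and predecessors along both $H$ and $V$. Its $H$-successors have
colour $\kappa+(1,0)$ and its $H$-predecessors colour $\kappa-(1,0)$, and
likewise for $V$ with $(0,1)$. Its tile matches those of its $H$- and
$V$-successors.

In each fragment we add conditions which ensure, for all points $x$, that
\begin{equation}
H(x,y)\wedge V(y,z)\ \to\ \exists y'.\,V(x,y')\wedge H(y',z). \tag{$*$}
\end{equation}
A path of $n$ $H$-steps followed by $n$ $V$-steps can then be completed to a
square, row by row and from right to left. So a model yields tilings of all
finite squares and, by K\"onig's lemma, of $\N\times\N$.

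Conversely, suppose that the system tiles a torus. We may assume that its sides
are multiples of $4$. Except for \fr{TO'}, the \emph{intended model} is this
torus, coloured by coordinates modulo $4$ and ordered arbitrarily within one
sort. Unless stated otherwise, the auxiliary relation $D$ sends $x$ to
$x+(1,1)$, and the other auxiliary relations have just the edges required below.

For the order cases, let $\ismax(\pi):=[\pi\le D]\wedge\neg[\pi<D]$. If this
holds at $x$, then some $y\in\pi(x)$ and $z\in D(x)$ satisfy $y\le z$ but not
$y<z$. So $\pi(x)$ meets $D(x)$.

\begin{itemize}
\item \textbf{[\fr{SO'}]} All points satisfy $\fun(H)$, $\fun(V)$, $\fun(D)$,
  $\ismax(H/V)$ and $\ismax(V/H)$. Both paths then end at the unique
  $D$-successor, which gives $(*)$.

\item \textbf{[\fr{TO'}]} The formula
  $\same(R,R'):=\exists R.\top\wedge\exists R'.\top\wedge[R\le R']\wedge
  [R'\le R]$ implies that $R(x)$ and $R'(x)$ are the same singleton. For each
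  $\kappa$, take relations $P_\kappa,Q_\kappa$ and impose on points, according
  to their colour,
  \begin{align*}
  \kappa:\quad&\same(P_\kappa,H)\wedge\same(Q_\kappa,V)\wedge\fun(D)\wedge{}\\
   &\forall D.C_{\kappa+(1,1)}\wedge\ismax(P_\kappa^*)\wedge
    \ismax(Q_\kappa^*),\\
  \kappa+(1,0):\quad&\same(P_\kappa,V),\\
  \kappa+(0,1):\quad&\same(Q_\kappa,H),\\
  \kappa+(1,1):\quad&\neg\exists P_\kappa.\top\wedge\neg\exists Q_\kappa.\top.
  \end{align*}
  Then $H$ and $V$ are functions on points. For $x$ of colour $\kappa$ we have
  $P_\kappa^*(x)=\{x,H(x),V(H(x))\}$ and $Q_\kappa^*(x)=\{x,V(x),H(V(x))\}$. The
  unique $D$-successor of $x$ lies in both sets, and by its colour it is the
  last element of each. This gives $(*)$. The intended model is $\Z\times\Z$,
  tiled periodically and ordered lexicographically.

\item \textbf{[\fr{SE}]} All points satisfy $[H/V=D]\wedge[V/H=D]$.

\item \textbf{[\fr{TE}]} For each $\kappa$, take relations $P_\kappa,Q_\kappa$.
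  Points of colours $\kappa$, $\kappa+(1,0)$, $\kappa+(1,1)$ and $\kappa+(0,1)$
  satisfy $[H=P_\kappa]$, $[V=P_\kappa]$, $[H^-=P_\kappa]$ and $[V^-=P_\kappa]$,
  respectively. The same is required of $Q_\kappa$, except that points of the
  last colour have no $Q_\kappa$-successor. Points $x$ of colour $\kappa$ also
  satisfy $[P_\kappa^*=D]\wedge[Q_\kappa^*=D]$. The only point of colour
  $\kappa$ in $Q_\kappa^*(x)$, and hence in $P_\kappa^*(x)$, is $x$ itself.
  Given $H(x,y)$ and $V(y,z)$, choose an $H$-predecessor $y'$ of $z$ and a
  $V$-predecessor $x'$ of $y'$. Then $x'\in P_\kappa^*(x)$ has colour $\kappa$,
  so $x'=x$ and $(*)$ holds. In the intended model, $D(x)$ consists of the four
  corners of the unit square with lower left corner $x$.

\item \textbf{[\fr{SC}, \fr{TC}]} In the spirit of~\cite{KSZ07}, we use a single
  relation $R$ with alternating orientation. Now $H(x,y)$ is an abbreviation. It
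  means that $x$ and $y$ have colours $(i,j)$ and $(i+1,j)$, and that $R(x,y)$
  holds if $i$ is even, and $R(y,x)$ if $i$ is odd. Define $V$ in the same way
  from the second coordinate. By cases on the colour, the common conditions
  remain in the base language. Let $\pi$ be $R/R$ for \fr{SC} and $R^*$ for
  \fr{TC}. For every $\kappa$, all points satisfy
  \[
  \neg\exists^{\ge2}R.C_\kappa\ \wedge\ \neg\exists^{\ge2}R^-.C_\kappa\ \wedge\
  \neg\exists^{\ge2}\pi.C_\kappa .
  \]
  Then $H$ and $V$ restrict to bijections between colour classes. Among the four
  colours of a unit square, one has two even coordinates. From a point of that
  colour, both routes to the opposite colour are $R$-paths of length two, so
  they have the same end. A square of bijections that commutes from one corner
  commutes from every corner, which gives $(*)$. In the intended model,
  everything counted at $x$ lies in the $3\times3$ block centred at $x$, whose
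  points have distinct colours.
\end{itemize}

In each case the sentence is satisfiable if the system tiles a torus, and
unsatisfiable if it does not tile $\N\times\N$. So satisfiability is
undecidable. The same argument applies to finite satisfiability whenever the
intended model is finite. The remaining case, \fr{TO'}, is covered by
Theorem~\ref{thm:fin}. \qed
\end{proof}

\section{Conclusion}

\SCL\ has exactly two maximal fragments with decidable satisfiability and
containment, \fr{SZATD} and \fr{ZADEOC}. Of the $256$ fragments, $88$ are
decidable. The $32$ decidable fragments with order constraints are
non-elementary, and they become undecidable over finite structures or with a
filter for integers.

Our decision procedure gives no upper bound on the complexity of \fr{ZADEOC},
and we leave that question open. We have also not addressed finite
satisfiability for the fragments between \fr{TD} and \fr{SZATD}. A 2ExpTime
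bound for them is stated in~\cite[Thm.~8]{PKMN20}, while the closely related
problem for propositional dynamic logic with loops is reported as open
in~\cite{BS26}. None of our results depends on that finite-model bound.

\begin{thebibliography}{99}

\bibitem{BBDK25} Baader, F., Borgwardt, S., De Bortoli, F., Koopmann, P.:
Concrete domains meet expressive cardinality restrictions in description logics
(extended version). arXiv:2505.21103 (2025)

\bibitem{BS99} Baader, F., Sattler, U.: Expressive number restrictions in
description logics. J. Log. Comput. 9(3) (1999)

\bibitem{BS26} Bednarczyk, B.J., Swoboda, M.: Towards finite satisfiability of
PDL with loops. arXiv:2610.15632 (2026)

\bibitem{BGG97} B\"orger, E., Gr\"adel, E., Gurevich, Y.: The Classical Decision
Problem. Springer (1997)

\bibitem{CW16} Charatonik, W., Witkowski, P.: Two-variable logic with counting
and a linear order. Log. Methods Comput. Sci. 12(2) (2016)

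\bibitem{DG26} Demri, S., Gu, T.: Robustness of constraint automata for
description logics with concrete domains. arXiv:2601.19644 (2026)

\bibitem{vEB97} van Emde Boas, P.: The convenience of tilings. In: Complexity,
Logic, and Recursion Theory. Marcel Dekker (1997)

\bibitem{GOR97} Gr\"adel, E., Otto, M., Rosen, E.: Two-variable logic with
counting is decidable. In: LICS (1997)

\bibitem{Gra03} Grandi, F.: On decidability of expressive description logics
with composition of roles in number restrictions. arXiv:cs/0308029 (2003)

\bibitem{GK72} Gurevich, Y., Koryakov, I.: Remarks on Berger's paper on the
domino problem. Siberian Math. J. 13 (1972)

\bibitem{KSZ07} Kazakov, Y., Sattler, U., Zolin, E.: How many legs do I have?
Non-simple roles in number restrictions revisited. In: LPAR, pp. 303--317 (2007)

\bibitem{SHACL} Knublauch, H., Kontokostas, D.: Shapes Constraint Language
(SHACL). W3C Recommendation (2017)

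\bibitem{Oud25} Oudshoorn, A.M.: SHACL satisfiability: What can we learn from
DLs? In: Description Logics. CEUR Workshop Proceedings, vol. 4091 (2025)

\bibitem{OOS26} Oudshoorn, A., Ortiz, M., \v{S}imkus, M.: Static analysis of
recursive SHACL. In: KR (2026). arXiv:2605.02787

\bibitem{PKM22} Pareti, P., Konstantinidis, G., Mogavero, F.: Satisfiability and
containment of recursive SHACL. J. Web Semant. 74, 100721 (2022)

\bibitem{PKMN20} Pareti, P., Konstantinidis, G., Mogavero, F., Norman, T.J.:
SHACL satisfiability and containment. In: ISWC (2020). Numbering follows the
extended paper, arXiv:2009.09806

\bibitem{Rab69} Rabin, M.O.: Decidability of second-order theories and automata
on infinite trees. Trans. Amer. Math. Soc. 141, 1--35 (1969)

\bibitem{RG10} Rudolph, S., Glimm, B.: Nominals, inverses, counting, and
conjunctive queries or: Why infinity is your friend! J. Artif. Intell. Res. 39
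(2010)

\bibitem{SS89} Schmidt-Schau\ss, M.: Subsumption in KL-ONE is undecidable. In:
KR (1989)

\end{thebibliography}

\appendix
\section{Additional Proof}

\begin{proof}[of Corollary~\ref{cor:canon}]
Let $\tau$ be the translation of documents into \SCL\ from~\cite{PKMN20}, and
let $\delta(\varphi)$ be the conjunction of the $\mathtt{hasShape}$ definitions
in $\varphi$. By Theorems~1 and~2 of that paper, a document $M_1$ is satisfiable
iff $\tau(M_1)$ has a canonical model. It is not contained in $M_2$ iff
$\tau(M_1)\wedge\delta(\tau(M_2))\wedge\neg\tau(M_2)$ has one. Let $\Phi$ be the
sentence in question.

The constants of $\Phi$ divide each sort into finitely many open intervals. Add
constants for all terms in the finite ones. The terms now fall into finitely
many \emph{parts}: the single constants, the infinite intervals, and the
remaining terms outside the sorts.

Apply the translation of Lemma~\ref{lem:nf}, with the added constants, and take
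a unary predicate for each part. Using conjuncts (G), state that these
predicates partition the domain and agree with the predicates for constants and
sorts. Take a fresh unary predicate $J$ with exactly one element and a fresh
relation $R$, and require $\forall x\,\exists y.\,R(y,x)\wedge J(y)$. Whenever a
part $P$ lies below a part $P'$ in the same sort, add
\[
\forall x,y,z.\,(R(x,y)\wedge P(y))\wedge(R(x,z)\wedge P'(z))\to y\prec z .
\]
The resulting sentences are normal, so their satisfiability is decidable by the
proof of Theorem~\ref{thm:dec}.

A canonical model of $\Phi$ expands to a model of one of them. Conversely, take
a countable model of one of them, which is a model of $\Phi$. Every countable
linear order embeds in $\Q$. By tameness, we can therefore map the model
injectively into the terms, part by part, preserving constants, sorts and
comparisons. Add the unused terms as isolated elements, and evaluate
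$\mathtt{hasShape}$ on them by the definitions in $\Phi$, which are not
recursive. These elements are not targets of any shape, and they do not change
the truth of any formula at the other elements. The result is a canonical model
of $\Phi$. \qed
\end{proof}

\end{document}
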